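# Particle Gibbs under the standard effective sample size: spectral gaps, mixing times, and the necessity of the ∞-ESS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huggins and Roy showed that particle Gibbs with adaptive resampling mixes rapidly when the number of particles $N$ is proportional to the time horizon $t$, provided resampling controls the ∞-ESS. This is a stricter measure of effective sample size than the standard 2-ESS. We determine what happens under the standard criterion and under the other $p$-ESS criteria. For strongly mixing models, controlling the 2-ESS gives a spectral gap of at least $ce^{-Ct/N}$, the nonadaptive rate, for every doubly stochastic αSMC scheme. Guarantees that are uniform in the starting point behave differently. Under the standard criterion, the worst-case minorization constant stays bounded away from zero exactly when $N$ is at least of order $(t/\log t)^2$, and the worst-case mixing time for $N\asymp t$ is of order $\sqrt t/\log t$. Under the weaker model assumption of Huggins and Roy, no finite $p$ guarantees even a spectral gap bounded away from zero when $N\asymp t$.

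## 1. Introduction

Particle Gibbs samplers update a latent trajectory by running a sequential Monte Carlo (SMC) algorithm in which one particle is frozen to the current trajectory (Andrieu, Doucet, and Holenstein, 2010). When resampling occurs at every step, the resulting kernel is uniformly ergodic (Chopin and Singh, 2015). For stable models its rate does not deteriorate with the horizon $t$ if the number of particles $N$ is proportional to $t$ (Andrieu, Lee, and Vihola, 2018; see also Lindsten, Douc, and Moulines, 2015).

In practice, resampling is usually triggered by a low effective sample size (ESS). Whiteley, Lee, and Heine (2016) justified the standard criterion, the 2-ESS, for estimating expectations. Huggins and Roy (2019) extended the particle Gibbs guarantee to adaptive resampling, but needed a stricter criterion, the ∞-ESS. To our knowledge theirs remains the best convergence bound for adaptive conditional SMC. Finke, Johansen, Lee, and Murray (2026) prove validity for a much larger class of resampling schemes and do not study rates. The mixing bounds of Lee, Singh, and Vihola (2020) and Karjalainen, Lee, Singh, and Vihola (2023) concern backward sampling, a different kernel, with resampling at every step.

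We ask whether the ∞-ESS is needed. The answer depends on the mode of convergence and on the model assumption. The rest of this section describes the algorithm, states our results for it, and gives their consequence for particle Gibbs.

### 1.1. The conditional adaptive resampling particle filter

Let $(\xi_s)$ be a Markov chain on a measurable space $E$, with initial law $M_1$ and kernels $M_s$. Let $g_s:E\to(0,\infty)$ be potentials with $Z_s:=\mathbb E\prod_{r\le s}g_r(\xi_r)<\infty$. Rescaling a potential changes neither the target nor the algorithm, so we take $Z_s=1$ for all $s$. The target is
$$\pi(dx_{1:t})=\prod_{s=1}^t M_s(x_{s-1},dx_s)\,g_s(x_s).$$

For $p\in(1,\infty]$ with conjugate exponent $p_*$, the $p$-ESS of a weight vector $w$ is
$$\mathrm{ESS}_p(w):=\big(\|w\|_1/\|w\|_p\big)^{p_*}.$$

Fix $p$, a threshold $\zeta\in(0,1)$, and $N\ge3$. The conditional adaptive resampling particle filter (cARPF) takes a reference path $y\in E^t$. Particle 1 has state $X_s^1=y_s$ and is always its own ancestor. The other particles start independently from $M_1$, and all weights start at $W_1^n=1/N$. At time $s$, put
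$$\Omega_s^n:=W_s^ng_s(X_s^n),\qquad \hat Z_s:=\sum_n\Omega_s^n .$$
For $s<t$, the filter proceeds as follows.

- If $\mathrm{ESS}_p(\Omega_s)<\zeta N$, it resamples. Every $W_{s+1}^n$ is set to $\hat Z_s/N$, and each particle $n\ge2$ independently picks ancestor $k$ with probability $\Omega_s^k/\hat Z_s$.
- Otherwise $W_{s+1}=\Omega_s$ and each particle is its own ancestor.
- Each particle $n\geq2$ then moves from its ancestor's state according to $M_{s+1}$.

At time $t$, one particle is drawn with probability proportional to $\Omega_t^n$, and its ancestral path $X^*$ is returned. We write $P(y,\cdot)$ for the law of $X^*$.

The kernel $P$ is $\pi$-reversible and positive. Its $L^2(\pi)$ convergence rate is therefore $1-\mathrm{Gap}(P)$, where
$$\mathrm{Gap}(P):=\inf_f\frac{\langle f,(I-P)f\rangle_\pi}{\mathrm{Var}_\pi(f)} .$$
The mixing time $t_{\rm mix}$ is the least $k$ with $\sup_y d_{TV}(P^k(y,\cdot),\pi)\le1/4$.

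### 1.2. What the $p$-ESS controls

For $1\le s\le u\le t$, let $h_{s,u}(x):=\mathbb E[\prod_{r=s}^ug_r(\xi_r)\mid\xi_s=x]$. We use two model assumptions, each with a constant $\beta\geq1$.

**Assumption 1.A.** $h_{s,u}(x)\le\beta$ for all $s\le u\le t$ and $x\in E$.

**Assumption 1.B.** $h_{s,t}(x)\le\beta\,h_{s,t}(x')$ for all $s\le t$ and $x,x'\in E$.

Assumption 1.A is the one used by Andrieu, Lee, and Vihola and by Huggins and Roy. Both assumptions hold, with $\beta=ab$, under the usual strong mixing condition $M_s(x,\cdot)\le aM_s(x',\cdot)$ and $g_s(x)\le bg_s(x')$. Throughout, $c$, $C$, and $N_0$ are positive constants that depend only on $\beta,\zeta,p$, unless stated otherwise.

For $p=\infty$ and under Assumption 1.A, Huggins and Roy proved that $P(y,\cdot)\ge e^{-Ct/N}\pi$. Applied to the standard criterion $p=2$, their result gives only $e^{-Ct/\sqrt N}$, which requires $N\asymp t^2$. Our first theorem restores linear scaling.

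**Theorem 1.1.** *If Assumption 1.B holds and $p\ge2$, then*
$$\mathrm{Gap}(P)\ \ge\ \max\left\{1-15\beta\sqrt{\frac{t}{\zeta N}},\ \ \frac18\Big(1-\frac{5\beta^2}{\zeta N}\Big)_+^{2t}\right\}.$$
*For $p<2$, the same bound holds with $(\zeta N)^{2/p_*}$ in place of $\zeta N$.*

Theorem 4.3 proves this for every doubly stochastic αSMC scheme. It needs no bound on the overlap between columns of the resampling matrices, which Huggins and Roy require.

For finite $p$, guarantees that are uniform in the starting point are governed by a different scale,
$$\Lambda:=N^{1/p_*}\log N .$$

**Theorem 1.2.** *If Assumption 1.A holds, $1<p<\infty$, and $N\ge N_0$, then for all $t$ and $y$,*
$$P(y,\cdot)\ge\exp\big(-C(t+\log N)/\Lambda\big)\,\pi .$$

**Theorem 1.3.** *Suppose Assumption 1.B holds, $2\le p<\infty$, $t\le C_0N$, and $N\ge N_0$. Then, with $C$ and $N_0$ also depending on $C_0$,*
$$\sup_y d_{TV}\big(P^k(y,\cdot),\pi\big)\le C\exp\big(Ct/\Lambda-k/C\big)\qquad\text{for all }k\geq 0.$$
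*In particular, $t_{\rm mix}=O(1+t/\Lambda)$.*

For $p=2$ and $N\asymp t$, this improves the mixing time bound $e^{O(\sqrt t)}$ implied by earlier work to $O(\sqrt t/\log t)$. The next theorem shows that these rates are attained.

**Theorem 1.4.** *Let $1<p<\infty$, $\beta>1$, $N\ge N_0$, and $t\ge1$.*

1. *There is a model satisfying Assumptions 1.A and 1.B for which $t_{\rm mix}\ge ct/\Lambda$, and for which $P(y,\cdot)\ge\varepsilon\pi$ for all $y$ forces $\varepsilon\le3e^{-ct/\Lambda}$.*
2. *There is a model satisfying Assumption 1.A with $\mathrm{Gap}(P)\le3Ne^{-ct/\Lambda}$.*
3. *If $\beta$ is large enough in terms of $p$ and $\zeta$, there is a model satisfying both assumptions with $\mathrm{Gap}(P)\le3e^{-ct/N}$. If $p<2$, there is also one with $\mathrm{Gap}(P)\le3\exp\big(-ct/(N^{2/p_*}\log N)\big)$.*

Part 1 shows that the conclusion of Theorem 1.1 cannot be strengthened to a minorization. Part 2 shows that its hypothesis cannot be replaced by Assumption 1.A. The table gives the order of $N$ needed, in the worst case over models, to keep each quantity bounded away from zero.

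| Criterion | Minorization constant (Assumption 1.A) | Spectral gap (Assumption 1.B) |
|---|---|---|
| $p=\infty$ | $t$ suffices (Huggins and Roy) | $t$ suffices |
| $2\le p<\infty$ | $(t/\log t)^{p_*}$ | $t$ |
| $1<p<2$ | $(t/\log t)^{p_*}$ | between $(t/\log t)^{p_*/2}$ and $t^{p_*/2}$ |

The extremal models may depend on $N$ and $t$, with $\beta$ fixed. We have not removed the logarithmic discrepancy in the last entry.

### 1.3. Application to particle Gibbs

Suppose the model depends on a parameter $\theta$, and Assumption 1.B holds with the same $\beta$ for every $\theta$. Theorem 1.1 then implies that particle Gibbs, with the standard criterion and $N\asymp t$, has a spectral gap within a constant factor of that of the exact Gibbs sampler (Corollary 6.1). Thus linear scaling of the spectral gap for strongly mixing models holds exactly when $p\ge2$, whereas linear scaling of the minorization constant holds exactly when $p=\infty$.

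## 2. Preliminaries

### 2.1. Conditional targets

Define
$$\gamma_s(x_s,dx_{s+1:t}):=\prod_{r=s+1}^tM_r(x_{r-1},dx_r)g_r(x_r),$$
and let $K_s(x_s)$ be its total mass. Thus $\gamma_0=\pi$ and $K_0=K_t=1$. With $H_s:=h_{s,t}$, we have $H_s=g_sK_s$ and $K_s=M_{s+1}H_{s+1}$.

We write $\pi(\cdot\mid y_{1:s})$ for the law of a path that begins with $y_{1:s}$ and continues according to $\gamma_s(y_s,\cdot)/K_s(y_s)$.

### 2.2. The αSMC algorithm

The αSMC algorithm of Whiteley, Lee, and Heine (2016) starts from independent $X_1^n\sim M_1$ and $W_1^n=1/N$, and defines $\Omega_s^n$ and $\hat Z_s$ as above. Let $\mathcal F_s$ be generated by the states and ancestors up to time $s$.

At time $s<t$, the algorithm selects an $\mathcal F_s$-measurable matrix $\alpha_s$, which we require to be doubly stochastic, and sets
$$W_{s+1}^n=\sum_k\alpha_s^{nk}\Omega_s^k .$$
Independently for each $n$, particle $n$ picks ancestor $k$ with probability $\alpha_s^{nk}\Omega_s^k/W_{s+1}^n$ and moves by $M_{s+1}$. Note that $\sum_nW_{s+1}^n=\hat Z_s$. We regard time 0 as having a single root particle, with $\Omega_0^1=\hat Z_0=1$ and $\alpha_0^{n1}=1/N$.

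Let $\tilde X_s^n$ be the ancestral path of particle $n$ at time $s$, and put
$$\pi^N(f):=\hat Z_t^{-1}\sum_n\Omega_t^nf(\tilde X_t^n).$$

The adaptive filter is the case in which $\alpha_s$ is the uniform matrix at resampling times and the identity otherwise. Let $\mathcal R\subseteq\{0,\dots,t-1\}$ be its set of resampling times, with $0\in\mathcal R$ by convention. In every realization, conditional or not, $\mathrm{ESS}_p(W_s)\ge\zeta N$. Hence
$$\max_nW_s^n\le\|W_s\|_p\le\delta\hat Z_{s-1},\qquad \delta:=(\zeta N)^{-1/p_*}.\tag{2.1}$$
Moreover, $\mathrm{ESS}_2(W_s)\ge\zeta N$ if $p\ge2$, by Hölder's inequality. If $p<2$, then $\mathrm{ESS}_2(W_s)\ge\delta^{-2}$, because $\|W_s\|_2\le\|W_s\|_p$.

For $1<p<\infty$, both $N\delta$ and $1/\delta$ grow as positive powers of $N$. So for $N\ge N_0$ we may fix $L=\lfloor c\log N\rfloor\ge1$ such that
$$L\beta^{2L}\le\min\{N\delta,1/\delta\},\qquad4\beta\delta\le1,\qquad\delta/L\le C/\Lambda.\tag{2.2}$$

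## 3. Conditional αSMC

The conditional αSMC algorithm of Huggins and Roy (2019) places the reference in slots $F_1,\dots,F_t$, where $F_{s+1}=n$ with probability $\alpha_s^{nF_s}$. Particle $F_{s+1}$ is given ancestor $F_s$ and state $y_{s+1}$, and the other particles move as in αSMC. The output $X^*$ is drawn from $\pi^N$.

We write $\mathbb E_y$ for its expectations, $P$ for its kernel, and $\mathbb E$ for expectations under unconditional αSMC. The adaptive filter treats the slots symmetrically, so in that case we may relabel so that $F_s\equiv1$. This gives the cARPF.

The following identity is a version, started at an intermediate time, of the extended-target construction of Andrieu, Doucet, and Holenstein (2010) and Huggins and Roy (2019).

**Lemma 3.1.** *Fix a configuration of the system up to a time $\tau\geq0$, and a particle $k$ at that time. Let $J_s$ be the set of its descendants at time $s$. Let $\mathbb E_x^{\tau,k}$ refer to the conditional algorithm continued from this configuration with $F_\tau=k$ and reference $x_{\tau+1:t}$. Then, for every nonnegative function $\Psi$ of the whole system and an index,*
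$$\mathbb E\Big[\sum_{n\in J_t}\Omega_t^n\Psi(n)\,\Big|\,\mathcal F_\tau\Big]=\Omega_\tau^k\int\gamma_\tau(X_\tau^k,dx)\,\mathbb E_x^{\tau,k}[\Psi(F_t)].$$

*Proof.* Given $\mathcal F_s$, the new particles are independent, and
$$W_{s+1}^ng_{s+1}(x)\,\mathbb P(n\text{ has ancestor }j\text{ and state in }dx\mid\mathcal F_s)=\Omega_s^j\,\alpha_s^{nj}M_{s+1}(X_s^j,dx)g_{s+1}(x).\tag{3.1}$$
Fix the slots $k=f_\tau,\dots,f_t$ of a line of descent, and multiply (3.1) along this line. The weights $\Omega$ telescope, leaving $\Omega_\tau^k\gamma_\tau(X^k_\tau,dx)\prod_s\alpha_s^{f_{s+1}f_s}$. The transitions of all other particles are unchanged. Summing over lines gives the claim. ∎

Let $\mathbb Q$ be the law of αSMC reweighted by $\hat Z_t$. Taking $\tau=0$ shows that $\mathbb Q$ is a probability measure and that
$$\langle f,Pf'\rangle_\pi=\mathbb E_{\mathbb Q}[\pi^N(f)\pi^N(f')].\tag{3.2}$$
In particular, $P$ is reversible and positive, and $\mathbb E_{\mathbb Q}\pi^N(f)=\pi(f)$.

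For the cARPF, let $T$ be the last time at which the ancestor of the output is particle 1. We set $T=0$ if there is no such time, and $T=t$ if the output is particle 1 itself.

**Lemma 3.2.** *For the cARPF, $0\le\tau<t$, and $f\ge0$,*
$$\mathbb E_y[f(X^*)1_{T=\tau}\mid\mathcal F_\tau]=1_{\tau\in\mathcal R}\,\Omega_\tau^1\int\gamma_\tau(y_\tau,dx)\,f(y_{1:\tau},x)\,\mathbb E_{y,x}\Big[\frac{(1-1/N)^{|\mathcal R\cap[\tau,t-1]|}}{\hat Z_t}\,\Big|\,\mathcal F_\tau\Big].$$
*Here $\mathbb E_{y,x}$ refers to the filter in which particle 2 is also frozen, to $x_{\tau+1:t}$, from time $\tau+1$ onward.*

*Proof.* Identity (3.1) holds for the particles $n\ge2$ of the cARPF. Apply it as before to the lines that leave slot 1 after time $\tau$ and never return. Such a line exists only if $\tau\in\mathcal R$. At each resampling time it may enter any of $N-1$ slots, each with $\alpha_s^{nj}=1/N$, and by symmetry that slot can be relabelled 2. At other times it keeps its slot. ∎

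The case $\tau=0$ and Jensen's inequality recover the minorization in Theorem 1.1 of Huggins and Roy (2019), which extends that of Andrieu, Lee, and Vihola (2018):
$$P(y,dx)\ge\frac{(1-1/N)^t}{\mathbb E_{y,x}[\hat Z_t]}\,\pi(dx).\tag{3.3}$$

## 4. Main Results

A minorization must hold for every pair of paths. To bound the spectral gap, we instead follow the mass that the particle system assigns to a set of paths. This mass is a bounded martingale, and the 2-ESS controls how fast it moves.

### 4.1. The mass of a set of paths

In this subsection and the next, Assumption 1.B holds, and the αSMC scheme satisfies $\mathrm{ESS}_2(W_s)\ge\sigma^{-2}$ for every $s$ and every realization. Define
$$V_s^n:=\Omega_s^nK_s(X_s^n)=W_s^nH_s(X_s^n),\qquad D_s:=\sum_nV_s^n,\qquad v_s^n:=V_s^n/D_s ,$$
with $V_0^1=D_0=1$. By (3.1), $D_s$ is a martingale with $D_t=\hat Z_t$. Martingales of this kind underlie the analysis of Whiteley, Lee, and Heine (2016).

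Fix any configuration up to time $\tau$, and a particle at that time with descendants $J_s$. Let $\mathbb Q_\tau$ be the law of the unconditional continuation, reweighted by $D_t/D_\tau$, so that $\mathbb Q_0=\mathbb Q$. For a measurable $A\subseteq E^t$ and $s\ge\tau$, put
$$m_s:=\sum_{n\in J_s}v_s^n\,\pi(A\mid\tilde X_s^n)\in[0,1].$$
When $\tau=0$, we have $m_0=\pi(A)$ and $m_t=\pi^N(A)$.

**Lemma 4.1.** *Under $\mathbb Q_\tau$, and conditionally on $\mathcal F_s$, the increment $\Delta:=m_{s+1}-m_s$ has mean zero, second moment at most $\frac14\beta^2\sigma^2$, and third absolute moment at most $\frac32\beta^2\sigma^2m_s(1-m_s)$.*

*Proof.* Condition on $\mathcal F_s$, write $m=m_s$, and let $\mathbb E$ denote the law before reweighting. The pairs
$$U_n:=V_{s+1}^n/D_s,\qquad Y_n:=1_{n\in J_{s+1}}\,\pi(A\mid\tilde X_{s+1}^n)$$
are independent. Put $S:=\sum_nU_n$ and $\Xi:=\sum_nU_n(Y_n-m)$. By (3.1), $\mathbb ES=1$ and $\mathbb E\sum_nU_nY_n=m$, so $\mathbb E\Xi=0$. Also $\Delta=\Xi/S$, and the step has density $S$ under $\mathbb Q_\tau$. Hence $\Delta$ has mean zero.

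Let $a_n:=W_{s+1}^n\inf H_{s+1}/D_s$ and $a:=\sum_na_n$. Then
$$a_n\le U_n\le\beta a_n,\qquad a\le\min\{S,1\},\qquad\sum_na_n^2\le\sigma^2a^2 .$$
The $n$th summand of $\Xi$ lies in an interval of length $\beta a_n\le b:=\beta\sigma a$. Therefore $\nu:=\mathbb E\Xi^2\le b^2/4$. Since $0\le Y_n\le1$, we also have
$$\nu\le b\sum_n\mathbb E[U_n(Y_n-m)^2]\le b\,m(1-m).$$
Independence gives $\mathbb E\Xi^4\le3\nu^2+b^2\nu\le\frac74b^2\nu$. By Cauchy–Schwarz,
$$\mathbb E|\Xi|^3\le(\nu\,\mathbb E\Xi^4)^{1/2}\le\tfrac32b\nu\le\tfrac32b^2m(1-m).$$
The required moments of $\Delta$ are $\mathbb E[\Xi^2/S]\le\nu/a$ and $\mathbb E[|\Xi|^3/S^2]\le\mathbb E|\Xi|^3/a^2$. ∎

The factor $m_s(1-m_s)$ in the third moment is what lets us treat sets of arbitrarily small measure.

**Proposition 4.2.** *Let $\Phi:=\frac12(1-5\beta^2\sigma^2)_+^t$.*

1. *If $m_\tau\le1/2$, then $\mathbb E_{\mathbb Q_\tau}[m_t^2]\le(1-\Phi)m_\tau$.*
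2. *If $\tau=0$, then $\mathbb E_{\mathbb Q}|m_t-m_0|^3\le3\beta^2\sigma^2t\,m_0$.*

*Proof.* For part 1, let $\varphi(m):=m-2m^3+m^4$. On $[0,1]$,
$$m(1-m)\le\varphi(m)\le\tfrac54m(1-m),$$
and $\varphi(m)\ge\frac58m$ for $m\le1/2$. We have the exact expansion
$$\varphi(m+\Delta)=\varphi(m)+\varphi'(m)\Delta-6m(1-m)\Delta^2-2(1-2m)\Delta^3+\Delta^4.$$
Lemma 4.1 therefore gives
$$\mathbb E_{\mathbb Q_\tau}[\varphi(m_{s+1})\mid\mathcal F_s]\ge(1-5\beta^2\sigma^2)_+\,\varphi(m_s).$$
Iterating yields $\mathbb E_{\mathbb Q_\tau}[m_t(1-m_t)]\ge\frac45\cdot\frac58(1-5\beta^2\sigma^2)_+^t\,m_\tau=\Phi m_\tau$. Since $\mathbb E_{\mathbb Q_\tau}m_t=m_\tau$, part 1 follows.

For part 2, apply
$$|x+\Delta|^3\le|x|^3+3x|x|\Delta+3|x|\Delta^2+|\Delta|^3$$
with $x=m_s-m_0$. We have $\mathbb E_{\mathbb Q}|m_s-m_0|\le2m_0$ and $\mathbb E_{\mathbb Q}m_s=m_0$. By Lemma 4.1, each step adds at most $(\frac32+\frac32)\beta^2\sigma^2m_0$. ∎

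### 4.2. A spectral gap for conditional αSMC

The following theorem contains Theorem 1.1, by the bounds on $\mathrm{ESS}_2$ in Section 2.2.

**Theorem 4.3.** *Suppose Assumption 1.B holds, the matrices $\alpha_s$ are doubly stochastic, and always $\mathrm{ESS}_2(W_s)\ge\sigma^{-2}$. Then*
$$\mathrm{Gap}(P)\ge\max\Big\{1-15\beta\sigma\sqrt t,\ \tfrac18(1-5\beta^2\sigma^2)_+^{2t}\Big\}.$$

*Proof.* We begin with the second bound. By (3.2) and Proposition 4.2(1),
$$\langle1_A,P1_A\rangle\le(1-\Phi)\pi(A)\qquad\text{whenever }\pi(A)\le1/2.$$
Let $f\in L^2(\pi)$ have median zero. The Cheeger inequality in Lemma A.1 applies to both $f_+$ and $f_-$. Since $\langle f_+,Pf_-\rangle\ge0$,
$$\langle f,Pf\rangle\le\langle f_+,Pf_+\rangle+\langle f_-,Pf_-\rangle\le(1-\Phi^2/2)\,\pi(f^2).$$
As $\pi(f^2)\ge\mathrm{Var}_\pi(f)$, we obtain $\mathrm{Gap}(P)\ge\Phi^2/2$.

The first bound follows from a Marcinkiewicz-type interpolation. Let $\kappa:=\beta^2\sigma^2t$ and $0\le f\in L^2(\pi)$. Put $q(u):=\pi(f>u)$ and $e(u):=\pi^N(f>u)-q(u)$. In $L^r(\mathbb Q)$ norms,
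$$\|e(u)\|_1\le2q(u),\qquad\|e(u)\|_3\le(3\kappa q(u))^{1/3},$$
the latter by Proposition 4.2(2). Interpolating gives $\|e(u)\|_{3/2}\le\sqrt2(3\kappa)^{1/6}q(u)^{2/3}$. For $u<u'$, Hölder's inequality and the weighted AM–GM inequality give
$$\mathbb E_{\mathbb Q}|e(u)e(u')|\le\sqrt{6\kappa}\,q(u)^{1/3}q(u')^{2/3}\le\sqrt{6\kappa}\Big[\tfrac13q(u)\big(\tfrac u{u'}\big)^{4/3}+\tfrac23q(u')\big(\tfrac{u'}u\big)^{2/3}\Big].$$
The bracket integrates over $0<u<u'$ to $3\int_0^\infty uq(u)\,du=\frac32\pi(f^2)$. Since $\pi^N(f)-\pi(f)=\int_0^\infty e(u)\,du$,
$$\mathrm{Var}_{\mathbb Q}(\pi^N(f))\le3\sqrt{6\kappa}\,\pi(f^2).$$
For a general centered $f$, apply this to $f_+$ and $f_-$. By (3.2),
$$\langle f,Pf\rangle=\mathrm{Var}_{\mathbb Q}(\pi^N(f))\le6\sqrt{6\kappa}\,\pi(f^2)\le15\sqrt\kappa\,\pi(f^2).\qquad∎$$

### 4.3. Bounding $\hat Z_t$ under the twice-conditional filter

We return to the cARPF. A frozen particle affects the others only at resampling times, and it needs order $\log N$ steps to become heavy. This is the source of the logarithm in $\Lambda$.

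*Proof of Theorem 1.2.* Work under $\mathbb E_{y,x}$, with particles 1 and 2 frozen from time 1. Put $z_u:=\mathbb E_{y,x}\hat Z_u$ and $\omega_s:=W_s^1+W_s^2$. By (2.1), $\omega_s\le2\delta\hat Z_{s-1}$. Note also that $g_s=h_{s,s}\le\beta$.

Fix $u$, and let $S_s:=\sum_{n\ge3}W_s^nh_{s,u}(X_s^n)$. Then $\mathbb E_{y,x}S_1\le1$ and $\hat Z_u\le S_u+\beta\omega_u$. For $s<u$, the conditional mean of $S_{s+1}$ is $S_s$ if $s\notin\mathcal R$, and is at most $S_s+\beta\omega_s$ if $s\in\mathcal R$. Therefore
$$z_u\le1+2\beta\delta z_{u-1}+\beta\,\mathbb E_{y,x}\sum_{s\in\mathcal R,\ 1\le s<u}\omega_s.\tag{4.1}$$
Call $s\in\mathcal R\setminus\{0\}$ *short* if the previous resampling time $r$ satisfies $s-r\le L$, and *long* otherwise.

*Short times.* Here $\omega_s\le2\beta^{L-1}\hat Z_r/N$, and each $r$ occurs at most once. By (2.2), short times contribute at most $(2\delta/L)\sum_{r<u}z_r$ to (4.1).

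*Long times.* Consider a window $(a,a+L]$, where $a$ is a multiple of $L$. If a long time $s$ lies in it, then $a\ge L$ and there is no resampling at times $a,\dots,s-1$. In particular, the window contains at most one long time.

Condition on $\mathcal F_a$, on the event $a\notin\mathcal R$. Continue the system without resampling, coupled to the actual system until the latter first resamples. For this continuation, put
$$Y_s:=\sum_nW_{a+1}^n\prod_{j=a+1}^{s-1}g_j(X_j^n),\qquad a<s\le\min\{a+L,t\}.$$
A long time $s$ in the window satisfies $\omega_s\le2\delta Y_s$.

The summands of $Y_s$ are independent, and each is at most $\delta\beta^{L-1}\hat Z_a$. For $n\ge3$, the $n$th summand has mean at most $\beta W_{a+1}^n$, by Assumption 1.A. So $Y_s$ has conditional mean at most $(\beta+2\delta\beta^L)\hat Z_a$ and conditional variance at most $\delta\beta^L\hat Z_a^2$. The expected maximum is at most the largest mean plus the square root of the sum of the variances. Thus, by (2.2),
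$$\mathbb E_{y,x}\big[\max_sY_s\mid\mathcal F_a\big]\le\big(\beta+2\delta\beta^L+(L\delta\beta^L)^{1/2}\big)\hat Z_a\le4\beta\hat Z_a .$$
The window therefore contributes at most $8\beta^2\delta z_a$ to (4.1).

*Conclusion.* Put $\bar z_u:=\max_{r\le u}z_r$ and $c_r:=2\delta/L+8\beta^2\delta\,1_{r\in\{L,2L,\dots\}}$. Since $2\beta\delta\le1/2$, (4.1) gives
$$\bar z_u\le1+4\beta\delta+2\sum_{r<u}c_r\bar z_r .$$
Now $\sum_{r<t}c_r\le10\beta^2\delta t/L$, so the discrete Grönwall inequality yields
$$z_t\le\exp(4\beta\delta+20\beta^2\delta t/L).$$
Finally, $(1-1/N)^t\ge e^{-2\delta t/L}$ by (2.2), and (3.3) completes the proof. ∎

### 4.4. Mixing from an arbitrary starting point

A bad initial path is replaced progressively, starting from its end. A similar picture appears in the coupling analysis of backward sampling by Lee, Singh, and Vihola (2020). Here we capture it with a family of conditional $L^2$ norms.

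*Proof of Theorem 1.3.* We may take $\sigma^2=1/(\zeta N)$. Since $t\le C_0N$ and $N\ge N_0$, there are constants $B<\infty$ and $\rho<1$, depending only on $\beta,\zeta,C_0$, such that
$$\Big(\frac{1+\beta^2\sigma^2}{1-2/N}\Big)^t\le B,\qquad1-\Phi^2/2\le\rho .$$
Assumption 1.B and (2.1) give $v_s^n\le\beta\delta\le1/4$.

*Step 1: leaving the reference.* Consider the twice-conditional filter of Lemma 3.2, with $\tau\in\mathcal R$. Put $D_s^\circ:=\sum_{n\ge3}V_s^n$ for $s>\tau$, and $D_\tau^\circ:=D_\tau$. Given $\mathcal F_s$, the variable $D_{s+1}^\circ$ is a sum of independent terms, and its mean $\mu$ is at least $(1-2/N)D_s^\circ$.

Its terms lie in $[a_n,\beta a_n]$, where $a_n:=W_{s+1}^n\inf H_{s+1}$. By (2.1), $a:=\sum_{n\ge3}a_n\ge\frac12\sum_na_n$. Hence $D_{s+1}^\circ\ge a$, and its conditional variance is at most $\beta^2\sigma^2a^2$. The identity
$$\frac1x=\frac1\mu-\frac{x-\mu}{\mu^2}+\frac{(x-\mu)^2}{\mu^2x}$$
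then shows that $\mathbb E_{y,x}[1/D_{s+1}^\circ\mid\mathcal F_s]\le(1+\beta^2\sigma^2)/\mu$. Iterating, and using $\hat Z_t\ge D_t^\circ$, we get $\mathbb E_{y,x}[1/\hat Z_t\mid\mathcal F_\tau]\le B/D_\tau$. Lemma 3.2 now gives, for $0\le\tau<t$,
$$\mathbb E_y[|f(X^*)|1_{T=\tau}]\le B\,\kappa_\tau(y)\,\pi(|f|\mid y_{1:\tau}),\qquad\kappa_\tau(y):=\mathbb E_y[1_{\tau\in\mathcal R}v_\tau^1],\tag{4.2}$$
where $\kappa_0=1$.

*Step 2: summing $\kappa_\tau$.* Immediately after resampling, $v_s^1\le\beta/N$. In a step without resampling, each $V^n$ is multiplied by $H_{s+1}(X^n_{s+1})/K_s(X^n_s)\in[1/\beta,\beta]$, so $v^1$ grows by a factor of at most $\beta^2$.

Take any $L$ consecutive times in $[1,t-1]$. The first resampling time among them has $v_\tau^1\le\beta\delta$, and every later one has $v_\tau^1\le\beta^{2L}/N$. By (2.2), the sum of $\kappa_\tau(y)$ over these times is at most $2\beta\delta$. Consequently, for $\lambda>0$ and $\tau\le t$,
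$$\sum_{1\le r<\tau}\kappa_r(y)e^{-\lambda(\tau-r)}\le\frac{2\beta\delta}{1-e^{-\lambda L}}\le2\beta\delta\Big(1+\frac1{\lambda L}\Big).\tag{4.3}$$

*Step 3: keeping a prefix.* For $1\le\tau\le t$, let $P_\tau f(y):=\mathbb E_y[f(X^*)1_{T\ge\tau}]$. This kernel preserves $y_{1:\tau}$, so it acts on $L^2(\mu)$, where now $\mu:=\pi(\cdot\mid y_{1:\tau})$.

The law of the cARPF up to time $\tau$ depends only on $y_{1:\tau}$. Apply Lemma 3.1 to particle 1 at time $\tau$. Writing $\pi_J^N(f):=\sum_{n\in J_t}v_t^nf(\tilde X_t^n)$, we obtain
$$\langle f,P_\tau f'\rangle_\mu=\mathbb E_y\Big[\frac1{v_\tau^1}\,\mathbb E_{\mathbb Q_\tau}\big[\pi_J^N(f)\pi_J^N(f')\big]\Big].$$
So $P_\tau$ is symmetric and positive. For $f=f'=1_A$, we have $\pi_J^N(A)=m_t$ and $m_\tau=v_\tau^1\mu(A)\le1/2$. Proposition 4.2(1) thus gives $\langle1_A,P_\tau1_A\rangle_\mu\le(1-\Phi)\mu(A)$ for *every* $A$. By Lemma A.1, $P_\tau$ has norm at most $\rho$ on $L^2(\mu)$.

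*Step 4: contraction.* For bounded $f$, define
$$\|f\|_{(\tau)}:=\sup_y\pi(f^2\mid y_{1:\tau})^{1/2},\qquad\|f\|_*:=\max_{1\le\tau\le t}e^{-\lambda\tau}\|f\|_{(\tau)}.$$
Thus $\|\cdot\|_{(0)}$ is the $L^2(\pi)$ norm and $\|\cdot\|_{(t)}$ is the supremum norm. Splitting according to the value of $T$, Step 3 and (4.2) give
$$\|Pf\|_{(\tau)}\le\rho\|f\|_{(\tau)}+B\|f\|_{(0)}+B\sup_y\sum_{1\le r<\tau}\kappa_r(y)\|f\|_{(r)}.$$
Increase $N_0$ so that $2\beta\delta B\le(1-\rho)/4$, and choose $\lambda:=8\beta\delta B/((1-\rho)L)$. Then $\lambda\le C/\Lambda$. With $\rho':=(1+\rho)/2$, (4.3) yields
$$\|Pf\|_*\le\rho'\|f\|_*+B\|f\|_{(0)}.$$

Take $f=1_A-\pi(A)$. By Theorem 4.3, $\|P^jf\|_{(0)}\le\rho^j$ for all $j$. Iterating the last display gives
$$\sup_y|P^k(y,A)-\pi(A)|\le e^{\lambda t}\|P^kf\|_*\le e^{\lambda t}\Big(1+\frac{2B}{1-\rho}\Big)(\rho')^k.\qquad∎$$

## 5. Lower Bounds

We prove parts 1 and 2 of Theorem 1.4 here, and part 3 in Appendix A.2. Both examples have finite state spaces and a small parameter $\eta>0$. The resampling decisions, as functions of the particle states, do not depend on $\eta$. Transition probabilities are therefore continuous in $\eta$, and we may compute them at $\eta=0$. Potentials are given before normalization.

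Let $b:=\sqrt\beta>1$. In both examples at $\eta=0$, and before time $t$, the reference has potential $b$ and all other particles have potential 1. Resampling then occurs exactly at the multiples of $k$, the least integer with
$$\mathrm{ESS}_p(b^k,1,\dots,1)<\zeta N.$$
At each resampling time, every particle $n\geq2$ independently picks the reference as its ancestor with probability $q:=b^k/(N-1+b^k)$.

Since $\mathrm{ESS}_p(b^k,1,\dots,1)\ge N^{p_*}/(N+b^{kp})^{p_*-1}$, we have $b^{kp}>(\zeta^{1-p}-1)N$. Since no resampling occurs at step $k-1$, (2.1) and $\delta\le1/2$ give $b^{k-1}\le N$. Therefore $q\ge cN^{-1/p_*}$, $k\le C\log N$, and $q/k\ge c/\Lambda$. A line of descent traced back from a given final particle $n\ge2$ avoids the reference with probability
$$\varepsilon_0:=(1-q)^{\lfloor(t-1)/k\rfloor}\le e^{1-qt/k}<3e^{-ct/\Lambda}.\tag{5.1}$$

*Proof of Theorem 1.4(1).* Let the $\xi_s$ be independent Bernoulli$(\eta)$ variables, with $g_s(0)=1$ and $g_s(1)=b$. Both assumptions hold, and $\pi(x_1=0)\to1$ as $\eta\to0$.

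At $\eta=0$ the weights are deterministic given the reference, so all ancestor choices and the final choice are independent. From the reference $(1,\dots,1)$, the output has $x_1=0$ with probability at most $\varepsilon_0$. By (5.1), this proves the bound on $\varepsilon$ for small $\eta$.

Still at $\eta=0$, the chain started from $(1,\dots,1)$ stays among paths consisting of $j$ ones followed by zeros. Given $j$, the multiples of $k$ up to $\min\{j,t-1\}$ are resampling times, and the largest is at least $j-k$ if there is one. At each of them, the output's line joins the reference with probability $q$ if it has not already done so. The decrease in $j$ in one iteration is thus stochastically bounded by $k$ times a geometric variable of mean $1/q$.

By Markov's inequality, after $n=\lfloor qt/(2k)\rfloor$ iterations we still have $x_1=1$ with probability at least $1/2$. For small $\eta$, this gives $t_{\rm mix}\geq n+1\ge ct/\Lambda$. ∎

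*Proof of Theorem 1.4(2).* Let $E=\{o,*,d\}$. The chain starts at $*$ with probability $\eta$, and at $o$ otherwise. From $*$, it stays at $*$ with probability $\eta$ and otherwise moves to $d$. The states $o$ and $d$ are absorbing. Put
$$g_s(*)=b,\qquad g_s(o)=1,\qquad g_s(d)=1\ \ (s<t),\qquad g_t(d)=\eta.$$
At $\eta=0$, every $Z_s$ equals 1 and every $h_{s,u}$ is at most $b$. Hence Assumption 1.A holds for small $\eta$.

Let $y=(*,\dots,*)$. For $\eta>0$ we have $\pi(\{y\})>0$, and $\pi(\{y\})\to0$ as $\eta\to0$. The test function $1_{\{y\}}$ gives
$$\mathrm{Gap}(P)\le\frac{P(y,\{y\}^c)}{1-\pi(\{y\})}.$$
At $\eta=0$, every other particle that descends from the reference ends in state $d$ and has final weight zero. The chain can therefore leave $y$ only if some final particle avoids the reference. This has probability at most $N\varepsilon_0$, and (5.1) completes the proof. ∎

## 6. Applications to Particle Gibbs and SMC Sampling

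Let $\pi(d\theta,dy)$ be a joint target whose conditionals $\pi_\theta(dy)$ have the form in Section 1.1. The Gibbs sampler draws $\theta$ given $y$, and then a new path from $\pi_\theta$. Particle Gibbs replaces the second draw by one step of the conditional αSMC kernel $P_\theta$. Let $\Pi$ and $\Pi_N$ be the respective kernels on paths. The comparison of Dirichlet forms below is due to Andrieu, Lee, and Vihola (2018).

**Corollary 6.1.** *Suppose the hypotheses of Theorem 4.3 hold for every $\theta$, with the same $\beta$ and with $\sigma^{-2}=\zeta N\ge10\beta^2$. Then*
$$\mathrm{Gap}(\Pi_N)\ge\tfrac18\exp\big(-20\beta^2t/(\zeta N)\big)\,\mathrm{Gap}(\Pi).$$

*Proof.* Let $\varepsilon$ be the displayed factor. By Theorem 4.3 and the bound $1-x\ge e^{-2x}$ on $[0,1/2]$, we have $\mathrm{Gap}(P_\theta)\ge\varepsilon$. Hence
$$\langle f,(I-\Pi_N)f\rangle=\int\pi(d\theta)\langle f,(I-P_\theta)f\rangle_{\pi_\theta}\ge\varepsilon\int\pi(d\theta)\mathrm{Var}_{\pi_\theta}(f)=\varepsilon\langle f,(I-\Pi)f\rangle.\qquad∎$$

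**Remark 6.2.** Huggins and Roy draw a close parallel between the performance of particle Gibbs and that of unconditional SMC as a sampler. Under the 2-ESS this parallel fails.

Suppose Assumption 1.A holds and always $\mathrm{ESS}_2(W_s)\ge\zeta N$. Let $P^0$ be the law of one draw from the unconditional $\pi^N$. Lemma 3.1 gives $(dP^0/d\pi)(y)=\mathbb E_y[1/\hat Z_t]$ and $\int\pi(dy)\,\mathbb E_y\hat Z_t=\mathbb E\hat Z_t^2$.

As in Whiteley, Lee, and Heine (2016), for each $u$ the martingale $\sum_nW_s^nh_{s,u}(X_s^n)$ ends at $\hat Z_u$. Its increments have conditional variance at most $\beta^2\hat Z_{s-1}^2/(4\zeta N)$. Jensen's inequality and induction on $u$ therefore give
$$d_{\chi^2}(\pi\,\|\,P^0)\le\mathbb E\hat Z_t^2-1\le\Big(1+\frac{\beta^2}{4\zeta N}\Big)^t-1 .$$
So the unconditional sampler is accurate when $N$ is a large multiple of $t$. For the same $N$, the model of Theorem 1.4(2) has spectral gap at most $\exp(-c\sqrt t/\log t)$ for large $t$, where $c$ also depends on $N/t$.

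## Appendix A. Additional Proofs

### A.1. Technical lemma

We use the following form of Cheeger's inequality (cf. Lawler and Sokal, 1988).

**Lemma A.1.** *Let $R$ be a sub-Markov kernel for which $J(dx,dy):=\mu(dx)R(x,dy)$ is symmetric. Let $\Phi\in[0,1]$ and $0\le f\in L^2(\mu)$. Suppose $J(A\times A)\le(1-\Phi)\mu(A)$ for every $A=\{f>u\}$ with $u>0$. Then*
$$\langle f,Rf\rangle_\mu\le(1-\Phi^2/2)\,\mu(f^2).$$

*Proof.* Normalize so that $\mu(f^2)=1$. Integrating over level sets gives
$$a:=\int\min\{f(x),f(y)\}^2\,dJ\le1-\Phi.$$
Also $\int\max\{f(x),f(y)\}^2\,dJ\le2-a$. By Cauchy–Schwarz,
$$\langle f,Rf\rangle_\mu\le\sqrt{a(2-a)}\le\sqrt{1-\Phi^2}\le1-\Phi^2/2.\qquad∎$$

### A.2. Proof of Theorem 1.4(3)

*The models.* At time 1 the state is a fair coin and the potential is constant. Later times are divided into rounds of $k+1$ steps, and any leftover steps have constant potential. The rounds are independent of each other and of the coin.

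At the first step of a round, the potential equals $\Gamma:=3\cdot6^{p_*}/\zeta$ with probability $1/\Gamma$, and equals 1 otherwise. The remaining $k$ steps are independent of the first. Their potentials are at least 1, and we write $G$ for their product. We use two choices.

(a) Take $k=1$ and $G\equiv1$.

(b) For $p<2$, put $r:=2^{-(p+1)/2}$, so that $2r<1<2^pr$. The chain is *active* at the first of the $k$ steps with probability $\eta$. It stays active at each further step with probability $r$, and once inactive it remains so for the rest of the round. The potential is 2 when the chain is active and 1 otherwise. For a small constant $c_0$, choose $k$ and $\eta$ by
$$2^k\le(c_0N)^{1/p}<2^{k+1},\qquad\eta:=c_0(2^pr)^{-k}.$$

Every ratio $h_{s,u}(x)/h_{s,u}(x')$ is at most $\Gamma$ in case (a), and at most $\max\{\Gamma,2/(1-2r)\}$ in case (b). After normalization, $h_{s,u}$ has mean one under the predictive law at time $s$. So both assumptions hold once $\beta$ exceeds this constant.

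Let $G_1,\dots,G_N$ be independent copies of $G$. Define
$$\mathcal G:=\Big\{\sum_nG_n^p\le\zeta^{1-p}N\Big\},\qquad \chi:=\mathbb E\Big[1_{\mathcal G}\,\frac{\sum_nG_n^2}{N\,\mathbb EG\,\sum_nG_n}\Big]\le1 .$$
In case (a), $\chi=1/N$.

In case (b), $\mathbb EG^p\le1+\sum_{j\le k}\eta r^{j-1}2^{jp}\le1+Cc_0$. Markov's inequality, applied to $\sum_n(G_n^p-1)$, gives $\mathbb P(\mathcal G\mid G_1=2^k)\ge1/2$ for small $c_0$. On $\mathcal G$ we have $\sum_nG_n\le\zeta^{1-p}N$. Hence
$$\chi\ge c\,\eta r^{k-1}4^k/N\ge c\,2^{(2-p)k}/N\ge cN^{-2/p_*}.$$

Since $k\le C\log N$ in case (b), it suffices in both cases to prove
$$\mathrm{Gap}(P)\le(1-\chi/2)^{\lfloor(t-1)/(k+1)\rfloor}.\tag{A.1}$$

*Reduction to one round.* Let $A$ be the set of paths whose coin shows heads, and let $m_s$ be the martingale of Section 4.1 with $\tau=0$. By (3.2),
$$\mathrm{Gap}(P)\le4\,\mathbb E_{\mathbb Q}[m_t(1-m_t)].$$
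Let $m,m',m''$ be the values of the martingale just before a round, after its first step, and at its end. Let $\psi,\psi',\psi''$ be the corresponding values of $m_s(1-m_s)$. At these three times $K_s$ is constant, so $v_s^n=\Omega_s^n/\hat Z_s$. Let $\mathcal E$ be the event that the first step of the round triggers resampling.

*The last $k$ steps.* On $\mathcal E$, the resampled particles carry independent Bernoulli$(m')$ coins $\ell_n$, which are independent of their subsequent potentials. On $\mathcal G$, no resampling occurs during these $k$ steps, because every partial product lies between 1 and $G_n$.

On this event, $m''=\sum_nG_n\ell_n/\sum_nG_n$, and these steps have $\mathbb Q$-density $\sum_nG_n/(N\,\mathbb EG)$. So, on $\mathcal E$, the conditional $\mathbb Q$-variance of $m''$ is at least $\chi\psi'$. It follows that
$$\mathbb E_{\mathbb Q}\psi''\le\mathbb E_{\mathbb Q}[(1-\chi1_{\mathcal E})\psi'].\tag{A.2}$$

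*The first step.* Condition on the past and on the ancestors chosen for this step. Let $w$ be the normalized weights before the potential is applied, and let $I$ be the set of particles that receive potential $\Gamma$. By (2.1) and Chebyshev's inequality, with probability $1-o(1)$ as $N\to\infty$, uniformly in $w$,
$$|I|\le2N/\Gamma,\qquad\frac1{2\Gamma}\le\sum_{n\in I}w_n\le\frac2\Gamma .$$
The updated weights then have total at most 3, of which $I$ carries at least $1/2$. By Hölder's inequality, their $p$-ESS is at most $6^{p_*}|I|<\zeta N$, so $\mathcal E$ occurs.

Let $\hat m$ be the $w$-weighted fraction of heads. Then $\psi'\le\Gamma^2\hat m(1-\hat m)$, and the step has $\mathbb Q$-density at most $\Gamma$. Averaging over the ancestors, $\hat m$ has mean $m$, so $\hat m(1-\hat m)$ has mean at most $\psi$. Therefore, for $N\ge N_0$,
$$\mathbb E_{\mathbb Q}[\psi'1_{\mathcal E^c}]\le\tfrac12\mathbb E_{\mathbb Q}\psi .$$

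Combining this with (A.2) and $\mathbb E_{\mathbb Q}\psi'\le\mathbb E_{\mathbb Q}\psi$ gives $\mathbb E_{\mathbb Q}\psi''\le(1-\chi/2)\,\mathbb E_{\mathbb Q}\psi$. Iterating over the rounds proves (A.1). ∎
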